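\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf A short proof of the existence of peaking self-similar solutions for a quasilinear Hardy-H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorems of Iagar, S\'anchez and Sarri\'on-Pedralva on peaking self-similar solutions to
$$
u_t=\Delta u^m+|x|^{\sigma}u^p,\qquad N\geq3,\quad \sigma>-2,\quad m>1,\quad p>\frac{m(N+2\sigma+2)}{N-2}.
$$
One shooting argument, governed by the sign of a monotone flux, gives both the infinitely many solutions below the Joseph-Lundgren exponent and the solutions in the Lepin-type ranges above it. The continuation after blow-up is obtained from a companion scalar equation. We also show that one endpoint allowed in the original statement has to be removed.
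\end{abstract}

\section{Introduction}

This paper is concerned with solutions of \emph{peaking type} to the equation
\begin{equation}\label{eq1}
u_t=\Delta u^m+|x|^{\sigma}u^p,\qquad x\in\real^N,
\end{equation}
under the standing assumptions
\begin{equation}\label{range}
N\geq3,\quad \sigma>-2,\quad m>1,\quad p>p_S(\sigma):=\frac{m(N+2\sigma+2)}{N-2}.
\end{equation}
A solution $u$ is of peaking type if, for some $T>0$,

$\bullet$ $u(t)$ is bounded for each $t<T$, and $\|u(t)\|_\infty\to\infty$ as $t\nearrow T$;

$\bullet$ there is a solution $\widetilde u$, bounded at each time $t>T$, such that
$$
\lim_{t\nearrow T}u(x,t)=\lim_{t\searrow T}\widetilde u(x,t),\qquad x\neq0.
$$

Solutions of this kind were found by Lacey and Tzanetis \cite{LT93} for an exponential source, and by Galaktionov and V\'azquez \cite{GV97} for Eq.~\eqref{eq1} with $\sigma=0$. They are built by joining a backward self-similar solution to a forward one, and the hard part is to find the backward solution.

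For $m=1$ and $\sigma=0$, backward profiles were constructed by Troy \cite{T87}, Budd and Qi \cite{BQ89} and Lepin \cite{L88,L90}. There are infinitely many below the Joseph-Lundgren exponent and at least one below the Lepin exponent. Mizoguchi \cite{M09} proved non-existence above the latter, and Pol\'a\v{c}ik and Quittner \cite{PQ20} bounded the number of profiles. The weighted semilinear equation is treated in \cite{FT00,IMS26}, and the case $m>1$, $\sigma=0$ in \cite{GV97,IS25a}.

The general case \eqref{range} is due to Iagar, S\'anchez and Sarri\'on-Pedralva \cite{ISS}. Their proof uses a three-dimensional dynamical system, whose local analysis comes largely from \cite{IS25b}. It involves the equilibria on the Poincar\'e sphere, center manifolds, passages near non-hyperbolic points, and two different shootings. Our purpose is to prove their theorems with the basic theory of scalar differential equations alone. No result from the papers quoted above is used in the proofs.

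\section{Main results}

Set
$$
\theta=\frac{\sigma+2}{p-m},\qquad \beta=\frac1{2+(m-1)\theta},\qquad \alpha=\theta\beta.
$$
Backward and forward self-similar solutions have the respective forms
\begin{equation}\label{SS}
u=(T-t)^{-\alpha}f\big(|x|(T-t)^{-\beta}\big),\qquad \widetilde u=(t-T)^{-\alpha}f\big(|x|(t-T)^{-\beta}\big),
\end{equation}
where
\begin{equation}\label{ODEf}
(f^m)''+\frac{N-1}{\xi}(f^m)'+\xi^\sigma f^p=\pm(\alpha f+\beta\xi f').
\end{equation}
The upper sign always refers to the backward case. A \emph{profile} is a bounded continuous function $f\geq0$ on $[0,\infty)$ which solves \eqref{ODEf} where it is positive, with $f^m\in C^1(0,\infty)$ and $\xi^{N-1}(f^m)'\to0$ as $\xi\to0$. These are the usual conditions for \eqref{SS} to be a weak solution: they cancel the boundary terms at the origin and at interfaces. The profiles constructed below even satisfy $\xi(f^m)'\to0$ at the origin, so $\nabla u^m$ is locally square integrable.

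Eq.~\eqref{eq1} has the singular steady state $U_s=C(\sigma)|x|^{-\theta}$, where $C(\sigma)^{p-m}=m\theta(N-2-m\theta)$. We look for profiles whose tail lies below it:
\begin{equation}\label{tail}
\lim_{\xi\to\infty}\xi^{\theta}f(\xi)=K,\qquad 0<K<C(\sigma).
\end{equation}
The next four theorems correspond to \cite[Theorems 2.1--2.4]{ISS}, in the same order.

\begin{theorem}\label{th1}
For each $K\in(0,C(\sigma))$ there is a positive forward profile satisfying \eqref{tail}. Every backward self-similar solution whose profile satisfies \eqref{tail} is of peaking type, with a forward self-similar continuation.
\end{theorem}

Let $\sigma_1=(N-10)/4$. The Joseph-Lundgren exponent is $p_{JL}=\infty$ if $\sigma\geq\sigma_1$, and otherwise
$$
p_{JL}=m+\frac{2m(\sigma+2)}{N-4-\sigma-\sqrt{(\sigma+2)(2N+\sigma-2)}}.
$$

\begin{theorem}\label{th2}
If $p_S(\sigma)<p<p_{JL}$, there are infinitely many backward profiles satisfying \eqref{tail}, $f(0)>0$ and $f'(\xi)=O(\xi+\xi^{\sigma+1})$ as $\xi\to0$. In particular, $f'(0)=0$ if $\sigma>-1$.
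\end{theorem}

The restriction $\sigma>-1$ in the last sentence also appears in \cite[Lemma 4.1]{ISS}, and it is necessary. Indeed, if $\sigma\leq-1$ and $f(0)>0$, integrating \eqref{ODEf} gives $(f^m)'\sim-f(0)^p\xi^{\sigma+1}/(N+\sigma)$.

For $p\geq p_{JL}$ we take $N\geq11$, as in \cite{ISS}, and we need the numbers
$$
\sigma_2=\frac{2(N-10)}{N-2},\qquad \sigma_*=-\frac{2(N-10)}{N+6},\qquad \sigma^*=\frac{2(N-1)(N-10)}{3(5N-2)},
$$
$$
\sigma_{12}=14N-6-8\sqrt{3N^2-2N},\qquad
m_{1,2}=1+\frac{4\sigma(N+2)\mp(N-10)\sqrt{(\sigma+2)(2N+\sigma-2)}}{3(5N-2)(\sigma^*-\sigma)}.
$$
With $\mu=(N-2)(\sigma-\sigma_2)$ and $R=(2N+\sigma-26)m-2(N-10)$, the Lepin-type exponents of \cite{ISS} can be written as
\begin{equation}\label{pL}
p_L^{\pm}=m+(\sigma+2)\frac{R\pm\sqrt{P(m)}}{2\mu},\qquad P(m)=R^2-16\mu(m-1)(2m-1).
\end{equation}

\begin{theorem}\label{th3}
Let $N\geq11$ and $p_{JL}\leq p<p_L^-$. A backward profile satisfying \eqref{tail} exists in each of the following cases:
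\begin{itemize}
\item[(i)] $-2<\sigma<\sigma_*$ and $m_1\leq m\leq m_2$;
\item[(ii)] $\sigma^*<\sigma<\sigma_2$ (which requires $N\leq17$) and $m>1$;
\item[(iii)] $\sigma_*\leq\sigma<\min\{\sigma^*,\sigma_2\}$ and $1<m\leq m_2$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th4}
Let $N\geq11$, $\sigma_2<\sigma<\sigma_1$ and $p\geq p_{JL}$. A backward profile satisfying \eqref{tail} exists if $p>p_L^+$ or if $P(m)<0$. It exists for every $p\geq p_{JL}$ in each of the following cases:
\begin{itemize}
\item[(i)] $N\in\{11,12\}$, or $N\geq13$ and $\sigma\geq\sigma_{12}$;
\item[(ii)] $N\geq13$, $\sigma<\sigma_{12}$ and $1<m<M$, where $M>1$ is the largest root of $P$.
\end{itemize}
\end{theorem}

The root $M$ is computed in \eqref{M}. The number $M_2$ displayed in the Appendix of \cite{ISS} is the same expression without the factor $4$, so $1<M_2<M$. Thus Theorems \ref{th2} and \ref{th4} contain both items of \cite[Theorem 2.4]{ISS}, and also \cite[Corollary 2.5]{ISS}.

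The opening sentence of \cite[Theorem 2.4]{ISS} also allows $p=p_L^+$, although the proof given there assumes strict inequality. We make no existence claim at that exponent. In fact the claim is false in general.

\begin{proposition}\label{prop.end}
Let $N=20$, $m=2$ and $p=p_L^+$. If $\sigma>\sigma_2$ is close enough to $\sigma_2$, then $p>p_{JL}$ and no backward profile satisfies \eqref{tail}.
\end{proposition}

The general plan of the existence proof is to shoot from infinity and to count oscillations around $U_s$ by linearization. This plan belongs to Lepin \cite{L88,L90} and to Galaktionov and V\'azquez \cite[Section 12]{GV97}, and it is followed for $p\geq p_{JL}$ in \cite{IMS26,ISS}. The change of variables, the energy and the Picone identity below are classical. The Laguerre polynomials of the linearized equation are also well known in this problem, see \cite{PQ20}.

The simplification comes from the flux $\xi^{N-1}[(f^m)'-\beta\xi f]$, which is strictly decreasing. We show that a shot gives a profile exactly when its flux is never positive. The remaining shots form an open set, on which the number of critical points of $f/U_s$ is locally constant. It is therefore enough to see that this number changes. We never have to follow the shots that pass close to a profile, which is the delicate point when $m>1$. In addition, a monotonicity in $m$ replaces the computer-assisted calculations in the Appendix of \cite{ISS}.

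\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec.cont} introduces the scalar equation and proves Theorem \ref{th1}. The shots are defined in Section \ref{sec.local} and studied in Section \ref{sec.global}. Theorem \ref{th2} is proved in Section \ref{sec.th2}, and Theorems \ref{th3} and \ref{th4} in Section \ref{sec.th34}. The Appendix proves Proposition \ref{prop.end} and is not needed for the theorems.

\section{Continuation after the blow-up time}\label{sec.cont}

Put
\begin{gather*}
a=m\theta,\qquad b=N-2-a,\qquad q=\frac pm,\qquad \eps=1-\frac1m,\qquad \omega=\frac1\beta=2+\eps a,\\
A=b-a,\qquad B=(q-1)ab=(\sigma+2)b.
\end{gather*}
The assumption $p>p_S(\sigma)$ means that $A>0$. Define $g(s)$ by
$$
f^m(\xi)=U_s^m(\xi)\,g(s),\qquad \xi=\xi_*e^s,\qquad \xi_*^{\omega}=mC(\sigma)^{m-1}/\beta.
$$
Where $f>0$, Eq.~\eqref{ODEf} becomes
\begin{equation}\label{ODEg}
g''+Ag'+F(g)=\pm Dg',\qquad F(g)=ab(g^q-g),\qquad D=e^{\omega s}g^{-\eps}=\frac\beta m\xi^2f^{1-m}.
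\end{equation}
Condition \eqref{tail} reads $g(\infty)=k:=(K/C(\sigma))^m\in(0,1)$. Let $G(x)=\int_0^xF$. This function decreases from $0$ to its minimum on $[0,1]$, and then increases to infinity. The functions
$$
E=\frac12g'^2+G(g),\qquad w=\frac{g'}g=a+m\frac{\xi f'}{f}
$$
satisfy
\begin{align}
E'&=(\pm D-A)g'^2,\label{eqE}\\
w'&=(a-w)(w+b)-ab\,g^{q-1}\pm Dw,\label{eqw}\\
D'&=\big(2+\eps(a-w)\big)D.\label{eqD}
\end{align}
If $g\not\equiv1$, then $g''=-F(g)\neq0$ at every critical point. Critical points are thus nondegenerate, with $g>1$ at maxima and $g<1$ at minima. The letters $c$ and $C$ denote positive constants that may change from line to line.

The following lemma gives regularity at the origin for both signs.

\begin{lemma}\label{lem.origin}
Let $g>0$ solve \eqref{ODEg} near $s=-\infty$. Assume that $\sup g<1$, that $w$ is nonnegative and bounded, and that $D=O(e^s)$. Then $f$ has a finite positive limit as $\xi\to0$, and $f'=O(\xi+\xi^{\sigma+1})$.
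\end{lemma}
\begin{proof}
Write \eqref{eqw} as $(a-w)'+(w+b)(a-w)=ab\,g^{q-1}\mp Dw$ and integrate from $-\infty$. Since $w+b\geq b$ and $g$ is nondecreasing,
\begin{equation}\label{aw}
|a-w(s)|\leq\int_{-\infty}^se^{-b(s-t)}\big(ab\,g^{q-1}+Dw\big)\,dt\leq a\,g(s)^{q-1}+C\sup_{t\leq s}D(t).
\end{equation}
As $\sup g<1$, this gives $w\geq c$ near $-\infty$, so $g$ decays exponentially. By \eqref{aw} again, $a-w$ is integrable. Hence $e^{-as}g$, which is a multiple of $f^m$, has a finite positive limit. Now $g^{q-1}=O(\xi^{\sigma+2})$ and $D=O(\xi^2)$, and \eqref{aw} is the bound on $f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix $k\in(0,1)$ and take the lower sign in \eqref{ODEg}.

\step{Step 1. A problem on $[-n,n]$.} For $\eta\in(0,k]$, solve \eqref{ODEg} with $g(-n)=\eta$ and $g'(-n)=0$. By \eqref{eqE} we have $E\leq G(\eta)<0$, so $g$ exists and is positive for all $s\geq-n$. By \eqref{eqw}, $w'<0$ wherever $w=a$, so $w<a$. The maximum of $g$ on $[-n,n]$ is therefore between $\eta$ and $\eta e^{2an}$. It is continuous in $\eta$, so it equals $k$ for some $\eta$. The corresponding solution $\widetilde g_n$ starts at a strict minimum and has no critical points other than minima, because $k<1$. Hence
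$$
\widetilde g_n(n)=k,\qquad 0\leq\widetilde g_n'\leq a\widetilde g_n\quad\text{on }[-n,n].
$$

\step{Step 2. Passing to the limit.} Since $\widetilde g_n<1$, we have $D\geq e^{\omega s}$ and $-F\leq ab$. The equation then gives $\widetilde g_n'\leq e^{-\omega s}(ab-\widetilde g_n'')$. Integrating over $(s,n)$, by parts in the last term, we get
$$
0\leq k-\widetilde g_n(s)\leq(ab/\omega+a)e^{-\omega s}.
$$
Together with $w\leq a$, this bounds $\widetilde g_n$ away from zero on compact sets, uniformly for large $n$. By the Arzel\`a-Ascoli theorem, a subsequence converges to a positive solution $g$ on $\real$ with $0\leq w\leq a$ and $g(\infty)=k$. By \eqref{eqD}, $D'\geq2D$. Lemma \ref{lem.origin} thus applies, and $g$ gives a positive forward profile satisfying \eqref{tail}.

\step{Step 3. Matching.} Take a backward and a forward profile with the same $K$ in \eqref{tail}. Both functions in \eqref{SS} are bounded at each $t\neq T$, and their supremum tends to infinity as $t\to T$. Since $\alpha=\theta\beta$, both converge to $K|x|^{-\theta}$ for $x\neq0$.
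\end{proof}

\section{Solutions with a prescribed tail. Local analysis}\label{sec.local}

From now on we take the upper sign in \eqref{ODEg}.

\begin{lemma}\label{lem.tail}
For each $k\in(0,1]$, Eq.~\eqref{ODEg} has a unique solution $g_k$ with $g_k(\infty)=k$. It satisfies $g_k'(\infty)=0$ and
\begin{equation}\label{int}
g'(s)=I_g(s):=\int_s^\infty\exp\Big(-\int_s^t(D-A)\,dr\Big)F(g(t))\,dt.
\end{equation}
If $k$ ranges over a compact subset of $(0,1]$ and $S$ is large, then $g_k$ depends continuously on $k$ in $C^1([S,\infty))$. If the compact set lies in $(0,1)$ and $S$ is large, then also $g_k'<0$ on $[S,\infty)$.
\end{lemma}
\begin{proof}
Let $k\in[k_0,1]$ with $k_0>0$. Consider the continuous functions $g:[S,\infty)\to[k_0/2,2]$ with the supremum norm. For $e^{\omega S}\geq4A$, the inner integral in \eqref{int} is at least $\Omega/4$, where
$$
\Omega=\int_s^te^{\omega r}\,dr\geq e^{\omega s}(t-s).
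$$
It changes by at most $C\Omega\|g-\bar g\|$ when $g$ is replaced by $\bar g$. Since $\Omega e^{-\Omega/4}\leq Ce^{-\Omega/8}$, we obtain
$$
|I_g(s)|\leq Ce^{-\omega s},\qquad |I_g(s)-I_{\bar g}(s)|\leq Ce^{-\omega s}\|g-\bar g\|.
$$
For large $S$, the map $g\mapsto k-\int_s^\infty I_g$ is therefore a contraction, uniformly in $k$. Its fixed point solves \eqref{ODEg} and is continuous in $k$ together with its derivative. It also satisfies $|g_k-k|\leq Ce^{-\omega s}$, which gives the last assertion by \eqref{int}.

For any solution with limit $k$, the difference $g'-I_g$ is a multiple of $\exp\int^s(D-A)$. The multiple is zero because $g$ is bounded near infinity. This proves \eqref{int} on the whole interval of existence, and uniqueness follows.
\end{proof}

We extend $g_k$ to the left as a positive solution, up to its maximal interval $(s_-(k),\infty)$. It depends continuously on $k$ in $C^2$ on compact subsets of that interval. Note that $g_1\equiv1$.

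\section{Global analysis}\label{sec.global}

Let $g=g_k$ with $k\in(0,1)$. Define
$$
H=g'-ag-me^{\omega s}g^{1/m}=g(w-a-mD),\qquad d=\min\Big\{\frac A2,\frac1{m-1}\Big\}.
$$
The function $e^{bs}H$ is a positive multiple of the flux $\xi^{N-1}[(f^m)'-\beta\xi f]$.

\begin{lemma}\label{lem.mono}
\begin{itemize}
\item[(a)] The function $e^{bs}H$ is strictly decreasing.
\item[(b)] We have $w>-b$.
\item[(c)] If $s_0<s_2$, $H(s_0)\leq0$ and $D(s_2)\leq d$, then on $[s_0,s_2]$
$$
D\leq d,\qquad D'\geq D,\qquad E'\leq-\frac A2g'^2.
$$
\end{itemize}
\end{lemma}
\begin{proof}
(a) By \eqref{ODEg}, $H'+bH=-ab\,g^q-m(\omega+b)e^{\omega s}g^{1/m}<0$.

(b) We have $w(\infty)=0$. At the last point where $w=-b$, Eq.~\eqref{eqw} would give $w'<0$, which is impossible.

(c) By (a), $w\leq a+mD$ for $s\geq s_0$. Hence \eqref{eqD} gives $D'\geq(2-(m-1)D)D$, and so $D'\geq D>0$ wherever $D\leq d$. Thus $D$ cannot come down to the level $d$ from above, and $D\leq d$ on $[s_0,s_2]$. The last inequality follows from \eqref{eqE}.
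\end{proof}

Let $\nu(k)$ be the number of critical points of $g_k$, and let
$$
\cB=\{k\in(0,1):\ H>0\text{ at some point}\}.
$$

\begin{proposition}\label{prop.good}
Let $k\in(0,1)$. A backward profile with $g(\infty)=k$ exists if and only if $k\notin\cB$. In that case $g_k\to0$ as $s\to s_-(k)$. If moreover $D\leq d$ at some point, then $s_-(k)=-\infty$, $g_k'(-\infty)=0$, $f(0)>0$ and $f'=O(\xi+\xi^{\sigma+1})$ as $\xi\to0$.
\end{proposition}
\begin{proof}
The flux of a profile vanishes at the left end of its last interval of positivity. It is therefore negative on that interval, and $k\notin\cB$. Conversely, let $k\notin\cB$. By Lemma \ref{lem.mono}(b),
\begin{equation}\label{cone}
-bg<g'\leq ag+me^{\omega s}g^{1/m}\qquad\text{on }(s_-(k),\infty).
\end{equation}

\step{Case 1. $s_-(k)$ is finite.} The function $e^{bs}g$ is increasing, so $g$ has a finite limit at $s_-(k)$, and $g'$ is bounded there by \eqref{cone}. By maximality the limit of $g$ is zero, and then $g'\to0$ by \eqref{cone}. Extending $f$ by zero gives a profile. In this case $D\to\infty$ at $s_-(k)$, so $D>d$ everywhere by Lemma \ref{lem.mono}(c).

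\step{Case 2. $s_-(k)=-\infty$ and $D>d$ everywhere.} Then $g\to0$ and $f^{m-1}\leq C\xi^2$. By \eqref{cone}, $|\xi(f^m)'|\leq(a+b)f^m+\beta\xi^2f$, which tends to zero at the origin. Hence $f$ is a profile with $f(0)=0$.

\step{Case 3. $s_-(k)=-\infty$ and $D(s_2)\leq d$ for some $s_2$.} We work on $(-\infty,s_2]$, where Lemma \ref{lem.mono}(c) applies. Thus $D=O(e^s)$ and $-b<w\leq a+md$. Integrating \eqref{eqw} over $[s-1,s]$ shows that $\int_{s-1}^sg^{q-1}$ is bounded. Since $w=(\ln g)'$ is bounded, $g$ is bounded, and hence so are $g'$, $g''$ and $E$.

Now $E'\leq-Ag'^2/2$ shows that $E$ has a limit at $-\infty$ and that $g'^2$ is integrable. As $g''$ is bounded, $g'\to0$. Therefore $G(g)$ converges. Since $G$ takes each value at most twice, $g$ converges to some $L\geq0$. Then $g''\to-F(L)$, which forces $L\in\{0,1\}$. But $G(L)\geq E(s_2)>G(1)$, so $L=0$.

Near $-\infty$ every critical point is thus a strict minimum. Since $g>0$ and $g\to0$, it follows that $g'>0$ there. Lemma \ref{lem.origin} completes the proof.
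\end{proof}

\begin{lemma}\label{lem.open}
The set $\cB$ is open, and $\nu$ is finite and locally constant on it.
\end{lemma}
\begin{proof}
Let $k\in\cB$ and $H(s_0)>0$. The same inequality holds for all nearby parameters. For these parameters $g'>0$ on $(s_-,s_0]$ by Lemma \ref{lem.mono}(a), and $g'<0$ on a common half-line $[S,\infty)$ by Lemma \ref{lem.tail}. On $[s_0,S]$ the zeros of $g_k'$ are simple, so their number is finite and is preserved by small $C^2$ perturbations.
\end{proof}

It remains to estimate $\nu$ at the two ends of $(0,1)$. Set
$$
\rho(s)=\exp\big(As-e^{\omega s}/\omega\big),\qquad \Lambda(s)=\frac{ab}{\rho(s)}\int_s^\infty\rho,
$$
and note that $\Lambda=O(e^{-\omega s})$ as $s\to\infty$. Fix $\delta\in(0,1)$ such that
\begin{equation}\label{delta}
G(\delta)+\frac A2\int_\delta^1\sqrt{2(G(\delta)-G(x))}\,dx>0.
\end{equation}
Every small $\delta$ has this property, since $G(0)=0$. Define $s_*$ by $e^{\omega s_*}=d\delta^{\eps}$.

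\begin{lemma}\label{lem.small}
If $0<k<\delta\exp\big(-\int_{s_*}^\infty\Lambda\big)$, then $k\in\cB$ and $\nu(k)\leq1$.
\end{lemma}
\begin{proof}
If $g$ has no critical point, it is decreasing, and $k\in\cB$ by Proposition \ref{prop.good}. Otherwise let $s_1$ be the last critical point. It is a maximum, so $g(s_1)>1$ and $g(s_2)=\delta$ for some $s_2>s_1$.

For $t\geq s\geq s_2$ we have $D(t)\geq e^{\omega t}$ and $-F(g(t))\leq ab\,g(s)$. Hence \eqref{int} gives $-w\leq\Lambda$ on $[s_2,\infty)$, and so $\ln(\delta/k)\leq\int_{s_2}^\infty\Lambda$. It follows that $s_2<s_*$, that is, $D(s_2)<d$.

Since $H(s_1)<0$, Lemma \ref{lem.mono}(c) applies on $[s_1,s_2]$. There $E\geq E(s_2)\geq G(\delta)$, so $g'^2\geq2(G(\delta)-G(g))$. By \eqref{delta},
$$
E(s_1)\geq G(\delta)+\frac A2\int_{s_1}^{s_2}g'^2\,ds=G(\delta)+\frac A2\int_\delta^{g(s_1)}|g'|\,dg>0.
$$
By Lemma \ref{lem.mono}(c) again, $E(s)\geq E(s_1)>0$ at every $s<s_1$ where $H(s)\leq0$. This excludes a minimum of $g$, at which $H<0$ and $E=G(g)<0$. It also excludes $k\notin\cB$, for then $E(-\infty)=0$ by Proposition \ref{prop.good}.
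\end{proof}

\begin{lemma}\label{lem.one}
\begin{itemize}
\item[(a)] If $A^2<4B$, then $\nu(k)\to\infty$ as $k\nearrow1$.
\item[(b)] We have $\nu(k)\geq2$ for all $k<1$ close to $1$, provided that
\begin{equation}\label{crit}
A>4\omega\qquad\text{and}\qquad B>B_0:=2\omega(A-2\omega).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal Q(\phi)=\int\rho(\phi'^2-B\phi^2)$. Suppose that $\phi_1,\dots,\phi_n\in C_c^\infty(\real)$ are supported in disjoint compact intervals and satisfy $\mathcal Q(\phi_j)<0$. We claim that $\nu(k)\geq n-1$ for $k$ close to $1$.

Indeed, $v=g_k-1$ solves $(\rho_kv')'+\rho_kB_kv=0$, where $\rho_k=\rho(0)\exp\int_0^s(A-D)$ and $B_k=F(g_k)/(g_k-1)$. As $k\to1$, we have $\rho_k\to\rho$ and $B_k\to F'(1)=B$ locally uniformly. If $v$ had no zero in the $j$-th interval, Picone's identity would give
$$
\int\rho_k(\phi_j'^2-B_k\phi_j^2)=\int\rho_kv^2\big((\phi_j/v)'\big)^2\geq0,
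$$
which is false for $k$ close to $1$. So $v$ has at least $n$ zeros, and Rolle's theorem proves the claim.

(a) Choose $\psi\in C_c^\infty(\real)$ with $\int\psi'^2<(B-A^2/4)\int\psi^2$. As $t\to\infty$,
$$
\mathcal Q\big(e^{-As/2}\psi(s+t)\big)\to\int\psi'^2-\Big(B-\frac{A^2}4\Big)\int\psi^2<0.
$$
Widely separated large values of $t$ give as many functions $\phi_j$ as we wish.

(b) With $X=e^{\omega s}$, substitution shows that
\begin{equation}\label{y}
y=1-\frac{2(A-2\omega)}{X}+\frac{(A-2\omega)(A-3\omega)}{X^2}
\end{equation}
solves $(\rho y')'+B_0\rho y=0$. It has two zeros, at $X=A-2\omega\pm\sqrt{\omega(A-2\omega)}>0$. Since $A>4\omega$, the function $\rho(y^2+y'^2)$ is integrable and tends to zero at $\pm\infty$. On each of the three nodal intervals $J$ of $y$ we thus have
$$
\int_J\rho(y'^2-By^2)=(B_0-B)\int_J\rho y^2<0.
$$
Cutting $y$ off near the ends of each $J$ gives $\phi_1,\phi_2,\phi_3$.
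\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec.th2}

As $p$ increases from $p_S(\sigma)$ to infinity, $a$ decreases from $(N-2)/2$ to $0$. The convex quadratic
$$
\Delta(a):=A^2-4B=(N-2-2a)^2-4(\sigma+2)(N-2-a)
$$
is negative at $(N-2)/2$, and $\Delta(0)=4(N-2)(\sigma_1-\sigma)$. If $\sigma\geq\sigma_1$, it is negative on $(0,(N-2)/2)$. If $\sigma<\sigma_1$, its smaller root is
$$
a_{JL}=\frac12\Big(N-4-\sigma-\sqrt{(\sigma+2)(2N+\sigma-2)}\Big),
$$
which corresponds to $p=p_{JL}$. In both cases, $p<p_{JL}$ is equivalent to $A^2<4B$.

Let $p<p_{JL}$. By Lemma \ref{lem.open}, $\nu$ is finite and constant on every interval contained in $\cB$. By Lemma \ref{lem.one}(a), $\cB$ therefore contains no interval $(k_0,1)$. Hence there is a sequence $k_j\nearrow1$ with $k_j\notin\cB$, and Proposition \ref{prop.good} gives infinitely many profiles satisfying \eqref{tail}.

Fix $s_2$ with $e^{\omega s_2}<d$. Since $g_{k_j}(s_2)\to1$, we have $D(s_2)<d$ for large $j$. Proposition \ref{prop.good} then gives the stated behavior at the origin. \qed

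\section{Proof of Theorems \ref{th3} and \ref{th4}}\label{sec.th34}

\noindent\textbf{Step 1. Condition \eqref{crit} implies existence.} Under \eqref{crit}, Lemmas \ref{lem.small} and \ref{lem.one}(b) show that $\nu$ is not constant on $(0,1)$. Hence $\cB\neq(0,1)$ by Lemma \ref{lem.open}, and Proposition \ref{prop.good} gives a profile satisfying \eqref{tail}.

It remains to check \eqref{crit} in the stated ranges, where $0<a\leq a_{JL}$. It reads $\ell_\eps(a)>0$ and $h_\eps(a)>0$, with
\begin{align*}
\ell_\eps(a)&:=A-4\omega=N-10-(2+4\eps)a,\\
h_\eps(a)&:=B-B_0=4\eps(1+\eps)a^2-\big(2\eps(N-10)+\sigma-6\big)a+\mu.
\end{align*}
The definitions give the identity
\begin{equation}\label{id}
\ell_\eps^2=\Delta+4h_\eps,
\end{equation}
in which $\Delta$ does not depend on $\eps$ and is positive on $[0,a_{JL})$. In terms of $\theta=a/m$ we have $h_\eps=4(m-1)(2m-1)\theta^2-R\theta+\mu$. So $h_\eps$ has discriminant $P(m)/m^2$, and its zeros correspond to $p=p_L^\pm$.

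\step{Step 2. Proof of Theorem \ref{th3}.} Here $\mu<0$, so $h_\eps$ has exactly one positive zero, and $h_\eps(a)>0$ precisely when $p<p_L^-$. The function $\ell_\eps$ vanishes at $a_1=m(N-10)/(6m-4)$, and
$$
\tfrac12(3m-2)^2\Delta(a_1)=3(5N-2)(\sigma^*-\sigma)(m-1)^2-8\sigma(N+2)(m-1)-(N+6)(\sigma-\sigma_*).
$$
The roots of the right-hand side in $m$ are $m_1$ and $m_2$. In case (ii) its three coefficients are negative. In cases (i) and (iii) the leading coefficient is positive and $m_1\leq m\leq m_2$; in case (iii), $m_1\leq1$ because the constant term is nonpositive. In all cases $\Delta(a_1)\leq0$, so $a\leq a_{JL}\leq a_1$ and $\ell_\eps(a)\geq0$. The inequality is strict by \eqref{id}, and \eqref{crit} holds.

\step{Step 3. The first assertion of Theorem \ref{th4}.} Now $h_\eps(0)=\mu>0$. If $p>p_L^+$ or $P(m)<0$, then $h_\eps>0$ on $[0,a]$. By \eqref{id}, $\ell_\eps$ does not vanish on this interval. Since $\ell_\eps(0)>0$, condition \eqref{crit} holds.

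\step{Step 4. The two items of Theorem \ref{th4}.} It suffices to find $\eps'>\eps$ such that $h_{\eps'}\geq0$ on $[0,\infty)$. Indeed, \eqref{id} then shows that $\ell_{\eps'}$ has no zero in $[0,a_{JL})$. For $0<a\leq a_{JL}$ we deduce that $\ell_\eps>\ell_{\eps'}\geq0$, and then $h_\eps>h_{\eps'}\geq0$ by \eqref{id}.

In case (i) take $\eps'=1$, so that $h_1=8a^2-(2N+\sigma-26)a+\mu$. If $N\in\{11,12\}$, then $\sigma<1/2$ and all the coefficients of $h_1$ are positive. If $\sigma_{12}\leq\sigma<\sigma_1$, then $h_1\geq0$ because its discriminant
$$
P_2:=(2N+\sigma-26)^2-32\mu=(\sigma-14N+6)^2-64(3N^2-2N)
$$
is nonpositive.

In case (ii) we have $P_2>0$. Write $P(m)=P_2(m-1)^2-2P_1(m-1)+(\sigma-6)^2$, where $P_1=8\mu+(2N+\sigma-26)(6-\sigma)$. Then
$$
P_1^2-P_2(\sigma-6)^2=16\mu(\sigma+2)(2N+\sigma-2)>0.
$$
Thus $P_1$ does not vanish for $\sigma\in(\sigma_2,\sigma_{12})$. It is positive at $\sigma=\sigma_2<2$, hence on the whole interval. The largest root of $P$ is therefore
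\begin{equation}\label{M}
M=1+\frac{P_1+4\sqrt{\mu(\sigma+2)(2N+\sigma-2)}}{P_2}>1.
\end{equation}
For $m<M$ take $\eps'=1-1/M$. The discriminant of $h_{\eps'}$ is zero, so $h_{\eps'}\geq0$. \qed

\section*{Appendix. Proof of Proposition \ref{prop.end}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We use a weighted Pohozaev identity, modelled on that of Giga and Kohn \cite{GK85}. For $N=20$ and $m=2$ we have $\sigma_2=10/9$ and $h_\eps=3a^2-(\sigma+4)a+18(\sigma-\sigma_2)$. The exponent $p_L^+$ corresponds to the smaller root. At this exponent $B=B_0$, and as $\sigma\searrow\sigma_2$,
$$
a\to0,\qquad q\to\infty,\qquad A\to18,\qquad \omega\to2,\qquad B\to56.
$$
In particular $p>p_{JL}$ eventually. Suppose that a profile satisfying \eqref{tail} exists along a sequence $\sigma\searrow\sigma_2$. By Proposition \ref{prop.good}, it is given by $g=g_k$ with $k\notin\cB$. Limits below are taken along this sequence, constants are independent of $\sigma$, and $q\geq2$.

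\step{Step 1. $g$ is close to $1$.} Fix any $\delta\in(0,1)$. The first term in \eqref{delta} is $O(a)$ and the second is at least $c\sqrt a$, so \eqref{delta} eventually holds. Also $\int_{s_*}^\infty\Lambda=O(a)$. Lemma \ref{lem.small} gives $\liminf k\geq\delta$, and hence $k\to1$.

The function $\widehat E=(E-G(1))/(ab)$ satisfies
$$
\widehat E\geq\int_1^g(x^2-x)\,dx,\qquad \widehat E(\infty)\leq1-k,\qquad \widehat E'\geq-2A\widehat E.
$$
It is nondecreasing wherever $e^{\omega s}\geq2A$ and $g\leq2$. Moving to the left from infinity, we find that $\widehat E\to0$, and so $g\to1$, uniformly on each half-line $[s_0,\infty)$.

For very negative fixed $s_0$ we eventually have $D(s_0)\leq2e^{2s_0}\leq d$. Then $D\leq D(s_0)$ for $s\leq s_0$ by Lemma \ref{lem.mono}(c), and $g$ and $g'$ are bounded on $\real$ by Proposition \ref{prop.good}. Since $s_0$ is arbitrary, with $X=e^{\omega s}$,
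\begin{equation}\label{DX}
|D-X|=o(1)(1+X)\qquad\text{uniformly on }\real.
\end{equation}

\step{Step 2. The identity.} Write \eqref{ODEg} as $(\rho g')'+\rho F(g)=\rho(D-X)g'$, and let $y$ be given by \eqref{y}. Multiply the left-hand side by $y'g'$ and by $yg$, and integrate over $\real$ using $(\rho y')'=-B\rho y$. The results are, respectively,
$$
\int\rho g'^2\Big[(A-X)y'+\frac B2y\Big]+B\int\rho yG(g)\qquad\text{and}\qquad-\int\rho yg'^2+(q+1)\int\rho yG(g).
$$
The boundary terms vanish because $A>2\omega$. Eliminating $G$ gives
\begin{equation}\label{Poh}
\int\rho g'^2\Big[(A-X)y'+\Big(\frac12+\frac1{q+1}\Big)By\Big]=\int\rho(D-X)y'g'^2-\frac B{q+1}\int\rho(D-X)g\,y\,g'.
\end{equation}
The bracket on the left is $B/X^2$ times a quadratic polynomial in $X$. Its coefficients converge to those of
$$
(18-X)(X-12)+\tfrac12(X^2-28X+168)=-\tfrac12(X-16)^2-4.
$$
So the left-hand side of \eqref{Poh} is at most $-cI$, where $I=\int\rho(1+X^{-2})g'^2\in(0,\infty)$.

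On the right, the first term is $o(1)I$ by \eqref{DX}, since $|y'|\leq C(1+X)X^{-2}$. Let $v=g-1$. We have $|(D-X)g|=X|\sqrt g-g|\leq X|v|$ and $|y|\leq C(1+X^{-2})$. By the Cauchy-Schwarz inequality, the second term is bounded by
$$
\frac Cq\,I^{1/2}\Big(\int\rho(1+X^2)v^2\Big)^{1/2}.
$$
We thus reach a contradiction if $\int\rho(1+X^2)v^2=o(q^2)I$.

\step{Step 3. The last estimate.} Since $\rho'=(A-X)\rho$, an integration by parts gives
$$
\int\rho(X-A)^2v^2=\int\rho\big(\omega Xv^2+2(X-A)vv'\big).
$$
Hence $\int\rho\big[\frac12(X-A)^2-\omega X\big]v^2\leq2I$. The bracket is at least $c(1+X^2)$ outside a fixed compact interval $J$, so
$$
\int\rho(1+X^2)v^2\leq C\big(I+\max_Jv^2\big).
$$
Test \eqref{ODEg} with a fixed nonnegative bump function supported in $J$. The mean value theorem gives a point $t\in J$ with $|F(g(t))|\leq CI^{1/2}$. On the other hand,
$$
|F(x)|=\frac B{q-1}\,x\,|x^{q-1}-1|\geq\frac{Bx|x-1|}{1+(q-1)|x-1|},\qquad x>0.
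$$
Since $v(t)\to0$, it follows that $|v(t)|=o(q)I^{1/2}$. Finally, $\max_J|v|\leq|v(t)|+CI^{1/2}=o(q)I^{1/2}$, which is the required estimate. \qed

\end{document}
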